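\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm_main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\LM}{\mathcal{G\!LM}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\as}{\mathsf{a}}
\newcommand{\br}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
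\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\sg}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Finite Covers of Tambara-Yamagami-like Categories]{Finite Covers of $\Z_2$-Crossed Tambara-Yamagami-like Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo, Lentner and M\"oller gave explicit formulae for a $\Z_2$-crossed ribbon structure on $\Vect_\Gamma\oplus\Vect_{\Gamma/2\Gamma}$, where $\Gamma$ is a discriminant form of any order. We give a short proof that these formulae satisfy the axioms.

We extend $\Gamma$ to a finite, abelian group $A$ on which the braiding becomes bimultiplicative. The formulae then turn out to be those of the ordinary Tambara-Yamagami category of $A$, rewritten by means of one sign for each trivalent vertex. As a result, all coherence conditions are inherited at once.
\end{abstract}

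\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

A finite symmetry group $G$ of a braided tensor category is studied, together with its twisted sectors, by means of braided $G$-crossed extensions \cite{Tur00}. For fusion categories, these extensions are classified in \cite{ENO10}, but the classification does not supply formulae for associators or braidings.

The basic test case is the pointed modular category $\Vect_\Gamma^Q$ of a discriminant form $(\Gamma,Q)$, with $\Z_2$ acting by $a\mapsto-a$. When $|\Gamma|$ is odd, the extensions are Tambara-Yamagami categories \cite{TY98} with the crossed braidings found by Galindo \cite{Gal22}. When $|\Gamma|$ is even, the associator on $\Vect_\Gamma^Q$ can be nontrivial and the twisted sector has several simple objects. This case was solved by Galindo, Lentner and M\"oller \cite{GLM24b}, whose main theorem we reprove here.

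\begin{mainthm}
Let $(\Gamma,Q)$ be any discriminant form and $\eps=\pm1$. Input data in the sense of Definition~\ref{def_input} exist, and for each choice of them the formulae of Section~\ref{sec_formulae} make
\[
\cC=\Vect_\Gamma\oplus\Vect_{\Gamma/2\Gamma}
\]
a $\Z_2$-crossed ribbon fusion category extending $\Vect_\Gamma^Q$. Exactly one of the two twists given there has positive quantum dimensions.
\end{mainthm}

The proof in Section~6 of \cite{GLM24b}, which is the only one we know of, treats forty-eight cases of the axioms in turn. Its difficulty lies in the fact that the braiding $\sigma$ on $\Gamma$ is bimultiplicative, and the square root $q$ of $Q$ quadratic, only up to signs. These signs have to be followed around every diagram.

\medskip

We remove the signs before looking at any diagram. They form a $2$-cocycle on $\Gamma$ with values in $H=\Hom(\Gamma,\{\pm1\})$, and so define a finite, abelian extension $A$ of $\Gamma$ by $H$. On $A$, the functions $\sigma$ and $q$ lift to a nondegenerate bimultiplicative form $\chi$ and a quadratic form $p$. This is the input for an ordinary Tambara-Yamagami category, and we write down a functor
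\[
\begin{tikzcd}[column sep=huge]
\Vect_A \arrow[hookrightarrow]{r} \arrow{d} & \Vect_A\oplus\Vect \arrow{d}{F}\\
\Vect_\Gamma \arrow[hookrightarrow]{r} & \Vect_\Gamma\oplus\Vect_{\Gamma/2\Gamma}
\end{tikzcd}
\]
sending the twisted simple object upstairs to the sum of all twisted simple objects downstairs. Twelve one-line sign identities and one character sum show that $F$ matches the two sets of structure constants. Since every simple object of $\cC$ is a summand of an object in the image of $F$, the axioms pass to $\cC$. No pentagon or hexagon in $\cC$ is ever computed. The group $A$ also helps to construct the input data without the classification of indecomposable discriminant forms.

We use no result of \cite{GLM24b}. What we do use is the classical theorem of \cite{TY98,Gal22}, and we include its verification, which is short because no signs occur.

\medskip

The idea of obtaining $\cC$ from a larger Tambara-Yamagami category is due to Galindo, Lentner and M\"oller. In \cite{GLM24a} (see also \cite{BJLP19}) they show that condensation commutes with crossed extension. They apply this rigorously to groups of odd order, and formally to $\mathbb{R}^d$, which is how they found the formulae for $\cC$. Tambara-Yamagami categories for locally compact groups, with their crossed braidings, have since been constructed by Mar\'in-Salvador \cite{MS25,MS26}. Our contribution is the observation that a finite group, built from the input data, can replace $\mathbb{R}^d$, together with the explicit functor $F$. The price is that the braiding on $\Vect_A$ is degenerate when $|\Gamma|$ is even (cf.\ \cite{GNN09}), but this does no harm.

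One may think of $F$ as a de-equivariantisation \cite{DGNO10}, although we need none of that theory. De-equivariantisations of near-group categories, under which the noninvertible object splits in a similar way, are studied in Section~12 of \cite{Izu15} and in \cite{SWY26}. Checking axioms through a functor is a standard device; it is applied to another generalisation of the Tambara-Yamagami categories in \cite{CT26}.

\subsection*{Outline}

Section~\ref{sec_crossed} lists the axioms and shows how they pass along a functor. Section~\ref{sec_TY} reviews Tambara-Yamagami categories. In Section~\ref{sec_even} we construct the group $A$ and the input data and state the theorem. We prove it in Section~\ref{sec_proof}.

\subsection*{Notation}

We write $\Z_2=\{1,g\}$ for the acting group. Other abelian groups are additive, except for groups of functions. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

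All categories are $\C$-linear and semisimple with finitely many simple objects. We regard objects as formal direct sums of simple objects and morphisms as matrices. Thus, linear functors and natural transformations may be specified on simple objects.


\section{Braided \texorpdfstring{$\Z_2$}{Z2}-Crossed Tensor Categories}\label{sec_crossed}

In this section, we separate the structure maps of a crossed ribbon category from their axioms, so that we can compare two categories before knowing that both satisfy them.

\subsection{Data and Axioms}

A \emph{crossed datum} consists of a category $\cC=\cC_1\oplus\cC_g$, a bilinear functor $\otimes$ with $\cC_h\otimes\cC_k\subset\cC_{hk}$, a degree-preserving linear functor $g_*$ with $g_*^2=\id$, and natural transformations
\begin{align*}
\as_{U,V,W}&\colon(U\otimes V)\otimes W\to U\otimes(V\otimes W), &
\tau_{U,V}&\colon g_*(U\otimes V)\to g_*U\otimes g_*V,\\
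\br_{U,V}&\colon U\otimes V\to h_*V\otimes U, &
\theta_U&\colon U\to h_*U.
\end{align*}
Here and below, $U\in\cC_h$ and $V\in\cC_k$, and we put $1_*=\id$, $\tau^1=\id$ and $\tau^g=\tau$. We call the datum \emph{coherent} if these four transformations are invertible and satisfy the following identities, in which evident subscripts are left out:
\begin{gather}
(1\otimes\as)\,\as\,(\as\otimes1)=\as\,\as,\label{ax_pent}\\
\as\,(\tau\otimes1)\,\tau=(1\otimes\tau)\,\tau\,g_*(\as),\quad
\tau\,g_*(\tau)=1,\quad
\tau\,g_*(\br)=\br\,\tau,\quad
g_*(\theta_U)=\theta_{g_*U},\label{ax_act}\\
\as\,(\tau^h\otimes1)\,\br_{U,V\otimes W}\,\as=(1\otimes\br_{U,W})\,\as\,(\br_{U,V}\otimes1),\label{ax_hex1}\\
\as^{-1}\,\br_{U\otimes V,W}\,\as^{-1}=(\br_{U,k_*W}\otimes1)\,\as^{-1}\,(1\otimes\br_{V,W}),\label{ax_hex2}\\
\tau^{hk}\,\theta_{U\otimes V}=\bigl(k_*(\theta_U)\otimes h_*(\theta_V)\bigr)\,\br_{h_*V,U}\,\br_{U,V}.\label{ax_twist}
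\end{gather}

A coherent datum with $\cC_g\neq0$ is a \emph{$\Z_2$-crossed ribbon fusion category} if three more conditions hold. First, there is a simple tensor unit $\unit=g_*\unit$, and $\as$, $\tau$ and $\theta$ are identities whenever one argument is $\unit$. Second, all objects have left and right duals. Third,
\begin{equation}\label{ax_ribbon}
\tau^h\circ h_*\bigl((\theta_U\otimes1)\coev_U\bigr)=(1\otimes\theta_{U^*})\coev_U .
\end{equation}
These are the definitions in Section~3 of \cite{GLM24b}, for the group $\Z_2$ and with the unit constraints and the composition isomorphisms of the action equal to identities.

\subsection{Transfer of Coherence}

\begin{lem}\label{lem_transfer}
Let $\cT$ and $\cC$ be crossed data. Let $F\colon\cT\to\cC$ be a degree-preserving linear functor with $Fg_*=g_*F$ such that each simple object of $\cC$ is a summand of some $FU$. Let $J_{U,V}\colon F(U\otimes V)\to FU\otimes FV$ be a natural isomorphism with
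\begin{align}
\as_{FU,FV,FW}\,(J_{U,V}\otimes1)\,J_{U\otimes V,W}&=(1\otimes J_{V,W})\,J_{U,V\otimes W}\,F(\as_{U,V,W}),\label{F_as}\\
\tau_{FU,FV}\,g_*(J_{U,V})&=J_{g_*U,g_*V}\,F(\tau_{U,V}),\label{F_tau}\\
\br_{FU,FV}\,J_{U,V}&=J_{h_*V,U}\,F(\br_{U,V}),\label{F_br}\\
\theta_{FU}&=F(\theta_U).\label{F_theta}
\end{align}
If $\cT$ is coherent, then so is $\cC$.
\end{lem}
\begin{proof}
For any expression $E$ built from $\otimes$ and $g_*$, iterating $J$ gives an isomorphism
\[
F(E(U_1,\dots,U_n))\to E(FU_1,\dots,FU_n).
\]
By \eqref{F_as}--\eqref{F_theta} and naturality, these isomorphisms identify each arrow in \eqref{ax_pent}--\eqref{ax_twist} at the objects $FU_i$ with the image under $F$ of the same arrow at the objects $U_i$. So the structure maps are invertible, and the axioms hold, at the objects $FU_i$. Invertibility and equality of natural transformations pass to direct summands and direct sums, and hence to all objects of $\cC$.
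\end{proof}


\section{Tambara-Yamagami Categories}\label{sec_TY}

Let $A$ be a finite, abelian group of any order, and let $\chi$ be a symmetric, nondegenerate bimultiplicative form on $A$. Let $p\colon A\to\C^\times$ satisfy
\begin{equation}\label{eq_p}
p(a+b)=p(a)p(b)\chi(a,b),\qquad p(a)^2=\chi(a,a).
\end{equation}
Then $p(0)=1$ and $p(-a)=p(a)$. Fix $\eps=\pm1$, put $\kappa=\eps|A|^{-1/2}$, and choose $\alpha$ with $\alpha^2=\kappa\sum_{u\in A}p(u)^{-1}$. Since $\chi(u,v)p(u)^{-1}=p(v)p(u-v)^{-1}$, we have
\begin{equation}\label{eq_gauss}
\kappa\sum_{u\in A}\chi(u,v)p(u)^{-1}=\alpha^2p(v)
\end{equation}
for $v\in A$. The matrix $(\chi(u,v))_{u,v}$ is invertible, so $\alpha\neq0$. Choose $\beta=\pm\alpha^{-1}$.

The crossed datum $\TY(A,\chi,\eps\,|\,p,\alpha,\beta)$ has simple objects $\C_a$, $a\in A$, in degree $1$ and $\X$ in degree $g$, with
\[
\C_a\otimes\C_b=\C_{a+b},\qquad \C_a\otimes\X=\X\otimes\C_a=\X,\qquad \X\otimes\X=\bigoplus_{t\in A}\C_t .
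\]
In subscripts and tables we abbreviate $\C_a$ to $a$. Three associators differ from the identity: $\as_{a,\X,b}=\chi(a,b)$; the map $\as_{\X,a,\X}$ is $\chi(a,t)$ on $\C_t$; and $\as_{\X,\X,\X}$ has the entry $\kappa\chi(t,r)^{-1}$ from $\C_t\otimes\X$ to $\X\otimes\C_r$. The action is $g_*\C_a=\C_{-a}$ and $g_*\X=\X$, with $\tau$ equal to $1$ on every simple summand. Finally,
\[
\br_{a,b}=\chi(a,b),\quad \br_{a,\X}=\br_{\X,a}=p(a)^{-1},\quad \br_{\X,\X}=\bigoplus_t\alpha p(t),\quad \theta_a=\chi(a,a),\quad\theta_\X=\beta .
\]

\begin{thm}[\cite{TY98}; \cite{Gal22}, Section~4]\label{thm_TY}
The datum $\TY(A,\chi,\eps\,|\,p,\alpha,\beta)$ is coherent.
\end{thm}

The quadratic form in \cite{Gal22} is our $p^{-1}$. Readers who know the theorem can skip the following verification.

\begin{proof}
By orthogonality of characters, $\as_{\X,\X,\X}$ has an inverse, with entries $\kappa\chi(t,r)$. Negating all labels changes no structure constant, which gives \eqref{ax_act}. Identity \eqref{ax_twist} follows from \eqref{eq_p} and $\alpha^2\beta^2=1$.

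We index the other axioms by words in the simple objects. For a word with two letters $\X$, let $\C_t$ be a summand of the whole product. For a word with more, let $\C_t$ and $\C_r$ be summands of the innermost product $\X\otimes\X$ in the source and the target, respectively. Common factors may be cancelled.

For $abcd$, $\X abc$, $abc\X$, $\X\X ab$, $a\X\X b$ and $ab\X\X$, the pentagon \eqref{ax_pent} involves only trivial associators. For the other words it is the bimultiplicativity of $\chi$ or, on the summand $\C_s$ of $\X^{\otimes4}$, the orthogonality of characters:
\[
{\small
\begin{array}{ll@{\qquad}ll}
a\X bc & \chi(a,b)\chi(a,c)=\chi(a,b+c) & \X\X\X a & \chi(t,r-a)^{-1}=\chi(t,a)\chi(t,r)^{-1}\\
ab\X c & \chi(a,c)\chi(b,c)=\chi(a+b,c) & \X\X a\X & \chi(t+a,r)^{-1}\chi(a,r)=\chi(t,r)^{-1}\\
\X a\X b & \chi(a,t-b)\chi(a,b)=\chi(a,t) & \X a\X\X & \chi(a,t)\chi(t,a+r)^{-1}=\chi(t,r)^{-1}\\
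a\X b\X & \chi(a,b)\chi(b,t-a)=\chi(b,t) & a\X\X\X & \chi(t-a,r)^{-1}=\chi(t,r)^{-1}\chi(a,r)\\
\X ab\X & \chi(a+b,t)=\chi(b,t)\chi(a,t) & \X\X\X\X & \kappa^2\sum_u\chi(u,s-t-r)=[s=t+r].
\end{array}}
\]
The hexagons \eqref{ax_hex1} (left) and \eqref{ax_hex2} (right) are instances of bimultiplicativity, \eqref{eq_p} and \eqref{eq_gauss}:
\[
{\small
\begin{array}{l@{\qquad}l@{\qquad}l}
abc & \chi(a,b+c)=\chi(a,b)\chi(a,c) & \chi(a+b,c)=\chi(b,c)\chi(a,c)\\
ab\X & \chi(b,a)=\chi(a,b) & p(a+b)^{-1}=(p(b)\chi(a,b)p(a))^{-1}\\
a\X b & \chi(a,b)=\chi(a,b) & \chi(a,b)^{-1}=\chi(a,-b)\\
\X ab & p(a+b)^{-1}=\chi(-a,b)/(p(a)p(b)) & \chi(-b,a)^{-1}=\chi(a,b)\\
a\X\X & \chi(a,t-a)=\chi(a,t)/p(a)^2 & p(t)/\chi(a,t)=p(t-a)/p(a)\\
\X a\X & \chi(a,t)p(t)=p(t+a)/p(a) & p(t)/\chi(a,t)=p(t-a)/p(a)\\
\X\X a & p(t)\chi(-a,t)=p(t-a)/p(a) & \chi(t-a,a)=\chi(a,t)/p(a)^2\\
\X\X\X & \text{\eqref{eq_gauss} with }v=r-t & \text{\eqref{eq_gauss} with }v=r+t.
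\end{array}}
\]
This covers all cases.
\end{proof}


\section{\texorpdfstring{$\Z_2$}{Z2}-Crossed Extensions for Groups of Any Order}\label{sec_even}

Fix a discriminant form $(\Gamma,Q)$. That is, $\Gamma$ is a finite, abelian group, $Q\colon\Gamma\to\C^\times$ satisfies $Q(na)=Q(a)^{n^2}$, and $B_Q(a,b)=Q(a+b)/(Q(a)Q(b))$ is bimultiplicative and nondegenerate.

The letters $x,y,z,w,\delta$ denote elements of $\Gamma/2\Gamma$. \emph{Quotient maps are suppressed:} an element of a group stands for its image wherever an element of a quotient is required, as in $a+x$.

\subsection{Input Data and Their Finite Cover}

\begin{defi}\label{def_input}
\emph{Input data} for $(\Gamma,Q)$ consist of the following.
\begin{enumerate}
\item[(a)] A symmetric function $\sigma\colon\Gamma\times\Gamma\to\C^\times$ with $\sigma(0,a)=1$, $\sigma(a,a)=Q(a)$ and $\sigma^2=B_Q$, such that the sign
\[
\omega(a,b,c)\coloneqq\frac{\sigma(a,b+c)}{\sigma(a,b)\sigma(a,c)}\in\{\pm1\}
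\]
is multiplicative in $a$. In particular, its first argument may be taken in $\Gamma/2\Gamma$.
\item[(b)] A class $\delta\in\Gamma/2\Gamma$ and a function $q\colon\Gamma\to\C^\times$ with $q^2=Q$ and
\[
q(a+b)=q(a)q(b)\,\sigma(a,b)\,\omega(a+b+\delta,a,b).
\]
\end{enumerate}
\end{defi}

All data allowed in Section~5.1 of \cite{GLM24b}, where $\delta$ is called $\bar\delta$, satisfy these conditions.

Let $\sigma$ be as in (a), and put $H=\Hom(\Gamma,\{\pm1\})$, the character group of $\Gamma/2\Gamma$. The \emph{cover} of $\Gamma$ is the set $A=\Gamma\times H$ with the addition
\[
(s,\varphi)+(s',\varphi')=\bigl(s+s',\,\varphi\varphi'\,\omega(\,\cdot\,,s,s')\bigr).
\]
The map $(s,\varphi)\mapsto\sigma(s,\cdot\,)\varphi$ turns this addition into multiplication of functions $\Gamma\to\C^\times$. It is injective, because the square $B_Q(s,\cdot\,)$ of the function determines $s$. A nonempty finite subset of a group that is closed under multiplication is a subgroup. Hence, $A$ is an abelian group with zero $(0,1)$, and $\Gamma$ is its quotient under $\pi(s,\varphi)=s$.

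For $a=(s,\varphi)\in A$ we define the sign $\sg{x}{a}\coloneqq\varphi(x)$, which is multiplicative in $x$. The proof of the main theorem rests on three formulae for $a,b\in A$. The first restates the addition law. The second defines $\chi$, and the third defines $p$ for any class $\delta$ and any function $q\colon\Gamma\to\C^\times$:
\begin{align}
\sg{x}{a}\sg{x}{b}\sg{x}{a+b}&=\omega(x,a,b),\label{S1}\\
\sg{a}{b}\sg{b}{a}&=\sigma(a,b)/\chi(a,b),\label{S2}\\
\sg{a+\delta}{a}&=q(a)/p(a).\label{S3}
\end{align}
Moreover, $|A|=|H|^2|2\Gamma|$, so summing over $H$ gives, for each $s\in\Gamma$,
\begin{equation}\label{eq_fibre}
|A|^{-1/2}\sum_{r\in\pi^{-1}(s)}\sg{x}{r}=|2\Gamma|^{-1/2}\,[x=0].
\end{equation}

\begin{lem}\label{lem_cover}
The function $\chi$ is a symmetric, nondegenerate bimultiplicative form on $A$. The pair $(\delta,q)$ satisfies \textup{(b)} if and only if $p$ satisfies \eqref{eq_p}. Furthermore,
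\[
|A|^{-1/2}\sum_{a\in A}p(a)^{-1}=|2\Gamma|^{-1/2}\sum_{s\in\delta}q(s)^{-1},
\]
where the second sum runs over the coset $\delta\subset\Gamma$.
\end{lem}
\begin{proof}
Symmetry is clear, and \eqref{S1} gives $\chi(a,b+c)/(\chi(a,b)\chi(a,c))=\omega(a,b,c)^2=1$. On $\Gamma\times\{1\}$, the character $\chi((s,\varphi),\cdot\,)$ is the function $\sigma(s,\cdot\,)\varphi$, which is trivial only for $(s,\varphi)=(0,1)$. So $\chi$ is nondegenerate. Next, $p^2=q^2$ and $\chi(a,a)=Q(a)$, and by \eqref{S1}
\[
\frac{p(a+b)}{p(a)p(b)}=\frac{q(a+b)}{q(a)q(b)}\,\omega(a+b+\delta,a,b)\,\sg{a}{b}\sg{b}{a}.
\]
With \eqref{S2}, this proves the equivalence. The last claim is \eqref{eq_fibre} for $x=s+\delta$, multiplied by $q(s)^{-1}$ and summed over $s\in\Gamma$.
\end{proof}

\begin{ex}
Let $\Gamma=\Z/n\Z$ with $n$ even. For $0\leq a,b<n$, take $\sigma(a,b)=e^{\pi\mathrm{i}ab/n}$ and $q(a)=e^{\pi\mathrm{i}a^2/2n}$, and let $\delta$ be the class of $n/2$. Then $A=\Z/2n\Z$, and $\chi$ and $p$ are given by the same two expressions, which no longer depend on representatives.
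\end{ex}

\begin{prop}\label{prop_exist}
Every discriminant form admits a function $\sigma$ as in \textup{(a)}, and every such $\sigma$ admits a pair $(\delta,q)$ as in \textup{(b)}.
\end{prop}
\begin{proof}
A root of unity $\zeta$ of order $l$ has a square root $\sqrt\zeta$ of order dividing $l^2$: take either root if $l$ is even and $\zeta^{(l+1)/2}$ if $l$ is odd. Then $\zeta^m=\zeta^n=1$ implies $(\sqrt\zeta)^{mn}=1$.

Write $\Gamma=\Z^d/L$ with $L=\bigoplus_i n_i\Z e_i$. Define a symmetric bimultiplicative form $S$ on $\Z^d$ by $S(e_i,e_i)=Q(e_i)$ and $S(e_i,e_j)=\sqrt{B_Q(e_i,e_j)}$ for $i<j$. Then $S(v,v)=Q(v)$, $S^2=B_Q$, and $S=1$ on $L\times L$. Choose representatives $\hat a\in\Z^d$ for $a\in\Gamma$ with $\hat0=0$, and put $\sigma(a,b)=S(\hat a,\hat b)$. Then $\omega(a,b,c)=S(\hat a,v)$ with $v=\widehat{b+c}-\hat b-\hat c\in L$. As $S(\,\cdot\,,v)$ is a character of $\Z^d/L$, this proves (a).

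Now let $\sigma$ be any function as in (a). Decompose its cover $A$ as a direct sum of cyclic groups with generators $f_i$ of order $m_i$, and put
\[
p\Bigl(\sum_ik_if_i\Bigr)=\prod_i\Bigl(\sqrt{\chi(f_i,f_i)}\Bigr)^{k_i^2}\prod_{i<j}\chi(f_i,f_j)^{k_ik_j}.
\]
This is unchanged under $k_i\mapsto k_i+m_i$ and satisfies \eqref{eq_p}. Since $\chi$ is trivial on the subgroup $\{0\}\times H$, the restriction of $p$ to it is a character, so $p(0,\varphi)=\varphi(\delta)$ for some $\delta$. With $q(s)=p(s,1)$, equation \eqref{eq_p} gives $p(s,\varphi)=q(s)\varphi(s+\delta)$. This is \eqref{S3}, so (b) holds by Lemma~\ref{lem_cover}.
\end{proof}

\subsection{The Category}\label{sec_formulae}

Fix input data and $\eps=\pm1$, and choose $\alpha$ with
\[
\alpha^2=\eps|2\Gamma|^{-1/2}\sum_{s\in\delta}q(s)^{-1}.
\]
By Lemma~\ref{lem_cover}, this is the condition on $\alpha$ in Section~\ref{sec_TY}. In particular, $\alpha\neq0$, and we choose $\beta=\pm\alpha^{-1}$.

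The following crossed datum $\cC=\LM(\Gamma,\sigma,\omega,\delta,\eps\,|\,q,\alpha,\beta)$ is the one in Section~5.2 of \cite{GLM24b}. Its simple objects are $\C_a$, $a\in\Gamma$, in degree $1$ and $\X^x$, $x\in\Gamma/2\Gamma$, in degree $g$. We abbreviate them to $a$ and $x$ in subscripts and tables. The products are
\[
\C_a\otimes\C_b=\C_{a+b},\qquad\C_a\otimes\X^x=\X^x\otimes\C_a=\X^{a+x},\qquad\X^x\otimes\X^y=\bigoplus_{t\in x+y+\delta}\C_t ,
\]
and the associators are
\begin{align*}
\as_{a,b,c}&=\omega(a,b,c), & \as_{a,x,y}&=\omega(a+x,a,t)\ \text{ on }\C_{a+t},\\
\as_{x,a,b}&=\omega(x+\delta,a,b), & \as_{x,y,a}&=\omega(x,t,a)\ \text{ on }\C_{t+a},\\
\as_{a,x,b}&=\sigma(a,b), & \as_{x,a,y}&=\sigma(a,t)\ \text{ on }\C_t,\\
\as_{a,b,x}&=\omega(a+b+x,a,b), & \as_{x,y,z}&=\bigl(\eps|2\Gamma|^{-1/2}\sigma(t,s)^{-1}\bigr)_{t,s},
\end{align*}
where the last entry goes from $\C_t\otimes\X^z$ to $\X^x\otimes\C_s$. The action is $g_*\C_a=\C_{-a}$ and $g_*\X^x=\X^x$. Its tensor structure and the braiding are
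\begin{align*}
\tau_{a,b}&=\omega(a,b,-b), & \br_{a,b}&=\sigma(a,b),\\
\tau_{a,x}&=\omega(a+x,a,-a), & \br_{a,x}&=q(a)^{-1},\\
\tau_{x,a}&=\omega(x+\delta,a,-a), & \br_{x,a}&=q(a)^{-1}\omega(a+x,a,-a),\\
\tau_{x,y}&=\omega(x,t,-t)\ \text{ on }g_*\C_t, & \br_{x,y}&=\alpha q(t)\ \text{ on }\C_t .
\end{align*}
The twist is $\theta_a=Q(a)$ and $\theta_x=\beta$.

\begin{thm}[\cite{GLM24b}]\label{thm_main}
Every discriminant form $(\Gamma,Q)$ admits input data. For all input data and all $\eps,\alpha,\beta$ as above, $\LM(\Gamma,\sigma,\omega,\delta,\eps\,|\,q,\alpha,\beta)$ is a $\Z_2$-crossed ribbon fusion category. Its neutral component is the modular tensor category $\Vect_\Gamma^Q$, represented by $(\sigma,\omega)$, on which $g$ acts by $\C_a\mapsto\C_{-a}$ with tensor structure $\omega(a,b,-b)$. The quantum dimensions are
\[
\dim\C_a=1,\qquad\dim\X^x=\eps\alpha\beta\,|2\Gamma|^{1/2},
\]
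so they are all positive exactly when $\alpha\beta=\eps$.
\end{thm}


\section{Proof of Main Theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The first assertion is Proposition~\ref{prop_exist}. Given input data, form their cover $(A,\chi,p)$. The datum $\cT=\TY(A,\chi,\eps\,|\,p,\alpha,\beta)$ is defined by Lemma~\ref{lem_cover} and coherent by Theorem~\ref{thm_TY}. We apply Lemma~\ref{lem_transfer}. Until the last two steps, the letters $a,b,c,t,r,u$ denote elements of $A$.

\smallskip
\noindent\emph{The Functor:} Define $F\colon\cT\to\cC$ by
\[
F(\C_a)=\C_{\pi(a)},\qquad F(\X)=\bigoplus_{x\in\Gamma/2\Gamma}\X^x .
\]
It preserves degrees and commutes with $g_*$, and each simple object of $\cC$ is a summand of an object in its image. Let $J$ have the following nonzero entries:
\begin{equation}\label{eq_J}
\begin{array}{l@{\qquad}l@{\qquad}l}
J_{a,b}\colon & \sg{a}{b} & \text{from }\C_{a+b}\text{ to }\C_a\otimes\C_b,\\[2pt]
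J_{a,\X}\colon & \sg{a+x}{a} & \text{from }\X^{a+x}\text{ to }\C_a\otimes\X^x,\\[2pt]
J_{\X,a}\colon & \sg{x+\delta}{a} & \text{from }\X^{a+x}\text{ to }\X^x\otimes\C_a,\\[2pt]
J_{\X,\X}\colon & \sg{x}{t} & \text{from }F(\C_t)\text{ to }\C_{\pi(t)}\subset\X^x\otimes\X^y,\text{ where }y=t+x+\delta.
\end{array}
\end{equation}
The first three maps are clearly invertible. For the fourth, fix $s\in\Gamma$. The copies of $\C_s$ in the source are indexed by $t=(s,\varphi)$ with $\varphi\in H$, and those in the target by $x\in\Gamma/2\Gamma$. Between them, $J_{\X,\X}$ is the character table $(\varphi(x))_{\varphi,x}$, which is invertible.

\smallskip
\noindent\emph{Associators:} Suppose first that at most two of the simple objects $U,V,W$ in \eqref{F_as} equal $\X$. Then each matrix entry allowed by the fusion rules is a single product on either side. So \eqref{F_as} says that the associator of $\cC$ divided by that of $\cT$ is the product of four signs from \eqref{eq_J}, two for each bracketing. These signs are:
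\[
{\small
\begin{array}{llll}
\toprule
 & (U\otimes V)\otimes W & U\otimes(V\otimes W) & \text{product}\\
\midrule
a,b,c & \sg{a}{b}\sg{a+b}{c} & \sg{b}{c}\sg{a}{b+c} & \omega(a,b,c)\\
x,a,b & \sg{x+\delta}{a}\sg{a+x+\delta}{b} & \sg{a}{b}\sg{x+\delta}{a+b} & \omega(x+\delta,a,b)\\
a,x,b & \sg{a+x}{a}\sg{a+x+\delta}{b} & \sg{x+\delta}{b}\sg{a+b+x}{a} & \sigma(a,b)/\chi(a,b)\\
a,b,x & \sg{a}{b}\sg{a+b+x}{a+b} & \sg{b+x}{b}\sg{a+b+x}{a} & \omega(a+b+x,a,b)\\
a,x,y & \sg{a+x}{a}\sg{a+x}{a+t} & \sg{x}{t}\sg{a}{t} & \omega(a+x,a,t)\\
x,y,a & \sg{x}{t}\sg{t}{a} & \sg{y+\delta}{a}\sg{x}{t+a} & \omega(x,t,a)\\
x,a,y & \sg{x+\delta}{a}\sg{a+x}{t} & \sg{a+y}{a}\sg{x}{t} & \sigma(a,t)/\chi(a,t)\\
\bottomrule
\end{array}}
\]
The class of $t$ is $x+y+\delta$ in the fifth and sixth rows and $a+x+y+\delta$ in the seventh. In each row, the product is found by collecting signs with the same second argument and applying \eqref{S1} or \eqref{S2} once. It is the required quotient in every case.

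Now let $U=V=W=\X$. Consider the entry from $\X^w\subset F(\C_t\otimes\X)$ to $\X^x\otimes\C_s\subset\X^x\otimes(\X^y\otimes\X^z)$, where $s\in\Gamma$ lies in $y+z+\delta$. Both sides vanish unless $w=x+s$, which we assume. The conditions $w=t+z$ and $t=x+y+\delta$ in $\Gamma/2\Gamma$ are then equivalent, and the left-hand side of \eqref{F_as} is
\[
[t=x+y+\delta]\;\sg{w}{t}\sg{x}{t}\;\eps|2\Gamma|^{-1/2}\sigma(t,s)^{-1}.
\]
By \eqref{S2}, the right-hand side is
\[
\sum_{r\in\pi^{-1}(s)}\eps|A|^{-1/2}\chi(t,r)^{-1}\sg{x+\delta}{r}\sg{y}{r}
=\eps\,\sigma(t,s)^{-1}\sg{s}{t}\,|A|^{-1/2}\sum_{r\in\pi^{-1}(s)}\sg{t+x+y+\delta}{r}.
\]
The two agree by \eqref{eq_fibre}.

\smallskip
\noindent\emph{Action:} Each entry in \eqref{eq_J} has the form $\sg{z}{u}$, and negating all labels turns it into $\sg{z}{-u}$. By \eqref{S1}, the two differ by $\omega(z,u,-u)$. This is the value of $\tau$ in $\cC$ in all four cases, so \eqref{F_tau} holds.

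\smallskip
\noindent\emph{Braiding and Twist:} Condition \eqref{F_br} says that the braiding of $\cC$ divided by that of $\cT$ is the product of the signs before and after braiding. By \eqref{S1}--\eqref{S3}, these products are as required:
\[
\begin{array}{l@{\qquad}l}
a,b & \sg{a}{b}\sg{b}{a}=\sigma(a,b)/\chi(a,b),\\[2pt]
a,x & \sg{a+x}{a}\sg{x+\delta}{a}=p(a)/q(a),\\[2pt]
x,a & \sg{x+\delta}{a}\sg{a+x}{-a}=\omega(a+x,a,-a)\,p(a)/q(a),\\[2pt]
x,y & \sg{x}{t}\sg{y}{t}=\sg{t+\delta}{t}=q(t)/p(t).
\end{array}
\]
Condition \eqref{F_theta} holds since $\chi(a,a)=Q(a)$ and both twists are $\beta$ in degree $g$. By Lemma~\ref{lem_transfer}, $\cC$ is coherent.

\smallskip
\noindent\emph{Unit and Duals:} From now on, $a\in\Gamma$. The functions $\sigma$ and $\omega$ equal $1$ whenever an argument is $0$, so $\unit=\C_0$ satisfies the unit conditions.

Put $\C_a^*=\C_{-a}$ and $(\X^x)^*=\X^{x+\delta}$. For simple $U$, let $\coev_U$ be the inclusion of $\unit$ into $U\otimes U^*$. Let $\ev_U$ be the projection of $U^*\otimes U$ onto $\unit$, multiplied by $\omega(a,-a,a)$ for $U=\C_a$ and by $\eps|2\Gamma|^{1/2}$ for $U=\X^x$. This factor is inverse to the entry of $\as_{U,U^*,U}$ from $\unit\otimes U$ to $U\otimes\unit$, so the zigzag on $U$ is the identity. The zigzag on $U^*$ is a scalar $\lambda$. Evaluating $(\ev_U\otimes\ev_U)(1\otimes\coev_U\otimes1)$ with either zigzag gives $\lambda\ev_U=\ev_U$, so $\lambda=1$. Since $U^{**}=U$, there are duals on both sides.

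\smallskip
\noindent\emph{Ribbon Structure and Dimensions:} Condition \eqref{ax_ribbon} reads $Q(a)=Q(-a)$ for $\C_a$ and $\omega(x,0,0)\beta=\beta$ for $\X^x$. Thus $\cC$ is a $\Z_2$-crossed ribbon fusion category. Its neutral component is pointed with self-braiding $\sigma(a,a)=Q(a)$, so it is $\Vect_\Gamma^Q$, and it carries the stated action by definition. Finally, the quantum dimension of a simple object $U$ is $\ev_U\circ\br_{U,U^*}\circ(\theta_U\otimes1)\circ\coev_U$. As $q(0)=1$, we obtain
\[
\dim\C_a=\omega(a,-a,a)\sigma(a,-a)\sigma(a,a)=1,\qquad\dim\X^x=\eps|2\Gamma|^{1/2}\alpha\beta.\qedhere
\]
\end{proof}


\begin{thebibliography}{DGNO10}

\bibitem[BJLP19]{BJLP19}
Marcel Bischoff, Corey Jones, Yuan-Ming Lu and David Penneys.
\newblock Spontaneous symmetry breaking from anyon condensation.
\newblock {\em J. High Energy Phys.}, 2019(2):062, 2019.

\bibitem[CT26]{CT26}
Super Cao and Daniel Tubbenhauer.
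\newblock The Tambara-Yamagami calculus and finite semigroups.
\newblock arXiv:2609.28957, 2026.

\bibitem[DGNO10]{DGNO10}
Vladimir Drinfeld, Shlomo Gelaki, Dmitri Nikshych and Victor Ostrik.
\newblock On braided fusion categories. I.
\newblock {\em Selecta Math. (N.S.)}, 16(1):1--119, 2010.

\bibitem[ENO10]{ENO10}
Pavel Etingof, Dmitri Nikshych and Victor Ostrik.
\newblock Fusion categories and homotopy theory.
\newblock {\em Quantum Topol.}, 1(3):209--273, 2010.

\bibitem[Gal22]{Gal22}
C\'esar Galindo.
\newblock Trivializing group actions on braided crossed tensor categories and graded braided tensor categories.
\newblock {\em J. Math. Soc. Japan}, 74(3):735--752, 2022.

\bibitem[GLM24a]{GLM24a}
C\'esar Galindo, Simon Lentner and Sven M\"oller.
\newblock Computing $G$-crossed extensions and orbifolds of vertex operator algebras.
\newblock arXiv:2409.16357, 2024.

\bibitem[GLM24b]{GLM24b}
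C\'esar Galindo, Simon Lentner and Sven M\"oller.
\newblock Modular $\Z_2$-crossed Tambara-Yamagami-like categories for even groups.
\newblock arXiv:2411.12251, 2024.

\bibitem[GNN09]{GNN09}
Shlomo Gelaki, Deepak Naidu and Dmitri Nikshych.
\newblock Centers of graded fusion categories.
\newblock {\em Algebra Number Theory}, 3(8):959--990, 2009.

\bibitem[Izu15]{Izu15}
Masaki Izumi.
\newblock A Cuntz algebra approach to the classification of near-group categories.
\newblock arXiv:1512.04288, 2015.

\bibitem[MS25]{MS25}
Adri\`a Mar\'in-Salvador.
\newblock Continuous Tambara-Yamagami tensor categories.
\newblock arXiv:2503.14596, 2025.

\bibitem[MS26]{MS26}
Adri\`a Mar\'in-Salvador.
\newblock The crossed braided tensor category of twisted and untwisted representations of the Heisenberg conformal net.
\newblock arXiv:2608.02574, 2026.

\bibitem[SWY26]{SWY26}
Andrew Schopieray, Yilong Wang and Zhiqiang Yu.
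\newblock Stretched near-groups.
\newblock arXiv:2611.11240, 2026.

\bibitem[Tur00]{Tur00}
Vladimir Turaev.
\newblock Homotopy field theory in dimension $3$ and crossed group-categories.
\newblock arXiv:math/0005291, 2000.

\bibitem[TY98]{TY98}
Daisuke Tambara and Shigeru Yamagami.
\newblock Tensor categories with fusion rules of self-duality for finite abelian groups.
\newblock {\em J. Algebra}, 209(2):692--707, 1998.

\end{thebibliography}

\end{document}
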